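# Simple Cartan-free sl₂-modules: existence and moduli in every rank, and the classification in rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plaza Martín and Tejero Prieto constructed simple $\mathfrak{sl}_2$-modules that are free of any given rank over the enveloping algebra of a Cartan subalgebra. For every rank and central character, we determine exactly which Smith types and Newton polygons occur for such simple modules. In each case we compute the exact number of parameters. We also give explicit simple modules of every possible Smith type, and a complete irredundant list of the simple modules of rank two.

## 1. Introduction

### Setting

Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2(\mathbb C)$. Put $z=-h/2$, $X=-e$, $Y=f$, $R=\mathbb C[z]$ and $p^\sigma(z)=p(z+1)$. A module is *Cartan-free of rank $n$* if it is free of rank $n$ over $R$.

We fix a central character throughout: $(h+1)^2+4fe$ acts by $(2\mu+1)^2$, where $\operatorname{Re}\mu\ge-\frac12$. Put
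$$\alpha=z+\mu+1,\qquad \beta=z-\mu,\qquad \pi=\alpha\beta .$$
By [PT], the Cartan-free modules of rank $n$ are the modules
$$M(E)=R^n,\qquad Xv=Ev^\sigma,\qquad Yv=(\pi E^{-1}v)^{\sigma^{-1}},$$
where $E\in\operatorname{Mat}_n(R)$ has Smith form $S=\operatorname{diag}(s_1,\dots,s_n)$ with monic $s_1\mid\dots\mid s_n\mid\pi$. We have $M(E)\cong M(E')$ if and only if $E'=g^{-1}Eg^\sigma$ for some $g\in\Gamma:=GL_n(R)$.

The invariant $S$ is the *Smith type*. Call it *admissible* unless $2\mu\in\mathbb Z_{\ge0}$ and some $s_i$ equals $\beta$.

A second invariant is the Newton polygon at infinity. A nonzero vector $v$ in a simple module of rank $n$ satisfies a unique relation
$$X^nv+p_1X^{n-1}v+\dots+p_nv=0,\qquad p_i\in\mathbb C(z).$$
The upper concave hull of $(0,0)$ and the points $(i,\deg p_i)$ does not depend on $v$. Its slopes $\nu_1\ge\dots\ge\nu_n$ are the *slopes* of the module.

A *slope sequence* is a non-increasing sequence $\nu\in\mathbb Q^n$ such that $N_i:=\nu_1+\dots+\nu_i$ is an integer whenever $i=n$ or $\nu_i>\nu_{i+1}$.

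### Previous results

Block [B] reduced the classification of simple $\mathfrak{sl}_2$-modules to that of similarity classes of irreducible skew polynomials. The main explicit results on Cartan-free modules are as follows.

* **Rank one** was classified by Nilsson [N].
* **Arbitrary rank.** The main theorem of [PT] says that the relation $X^n-p(z)X^{n-1}-a_0$, with $\deg p\ge1$ and $a_0\in\mathbb C^*$, defines a simple module. Its Smith type is $(1,\dots,1)$. Further families appear in [FLM], [LN] and [GNZ2]. In particular, Lopes and Nilsson [LN] realize types $(1,\dots,1,s)$. Grantcharov, Nguyen and Zhao [GNZ2] decide simplicity for three families of exponential modules and determine when $M(E)$ has a finite-dimensional quotient.
* **Rank two.** The same authors [GNZ1] set the goal of an explicit classification and achieved it for *scalar* Smith types.
* **Torsion-free modules.** The simple ones were classified in rank one in [GKM], and in rank $n$ under the assumption of a $\mathbb Z/n$-grading in [MX]. These modules have all slopes equal.

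### New results

An *algebraic family* is a morphism from a variety to a space of polynomial matrices of bounded degree. The *number of parameters* of a set of isomorphism classes is the least $d$ such that countably many families of dimension at most $d$ contain a representative of every class.

**Theorem A.** *Let $S$ be a Smith type and $\nu$ a slope sequence, both of length $n$. A simple Cartan-free module with Smith type $S$ and slopes $\nu$ exists if and only if*

* *(a) $S$ is admissible;*
* *(b) $\nu_1+\dots+\nu_n=\deg\det S$;*
* *(c) $n=1$, or the $s_i$ are not all equal, or the $\nu_i$ are not all equal.*

*In that case, the number of parameters of these simple modules is exactly*
$$1+\sum_{i<j}(\nu_i-\nu_j)+\sum_{i<j}\deg(s_j/s_i).$$

Thus exactly $(n+1)^2$ Smith types contain simple modules if $2\mu\notin\mathbb Z$, and exactly $\binom{n+2}{2}$ do if $2\mu\in\mathbb Z$. For $n\ge2$, the family of [PT] with $\deg p=d$ has $d+2$ coefficients, while the stratum containing it has $nd+1$ parameters.

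For $c_1,\dots,c_{n-1}\in R$ and $c_n\in\mathbb C^*$, define a module $M(S,c)$ with basis $e_1,\dots,e_n$ by
$$Xe_i=s_i(c_ie_1+e_{i+1}),\qquad e_{n+1}=0 .$$
Its matrix lies in $\Gamma S$, so its Smith type is $S$.

**Theorem B.** *Let $n\ge2$, let $S$ be admissible, and suppose that*
$$\deg c_1>\deg c_i+\sum_{j\le i}\deg(s_j/s_1)\qquad(2\le i\le n).$$
*Then $M(S,c)$ is simple, except possibly when $2\mu\in\mathbb Z_{\ge0}$, $s_1=1$ and $s_n=\pi$. In that case put $r=\#\{i:s_i=1\}$. With the other coefficients fixed, at most $2\mu+1$ values of the constant term of $c_r$ must be excluded.*

The main theorem of [PT] is the case $S=I$, $c_2=\dots=c_{n-1}=0$.

In rank two, write $S=(s,s\delta)$ and $D=\deg\delta\le2$. For a series $x=x_0z^m+x_1z^{m-1}+\cdots$ with $x_0\ne0$, put $\theta(x)=x_1/x_0$. Fix a total order $\succ$ on $\mathbb C^*$. Let $\mathcal N(\delta)$ consist of the following matrices.

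**(I)** The matrices $F=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ over $R$ with coprime entries and $\det F=\kappa\delta$, $\kappa\in\mathbb C^*$, such that:

* $c$ is monic, $\deg d<\deg c<\deg a$ and $2\deg a>D$;
* $0\le\operatorname{Re}\big(\theta(\delta)-\theta(a-\kappa\delta/a)\big)<\deg a-\deg c$;
* $F$ has no eigenvector in $\mathbb C^2$ (this is automatic unless $\deg a=D$).

**(II)** If $D=1$: the matrices $\begin{pmatrix}t&-\kappa\delta\\1&0\end{pmatrix}$ with $t\in\mathbb C$, $\kappa\in\mathbb C^*$.

**(III)** If $D=2$: the matrices $\begin{pmatrix}2\gamma z+t&-\gamma^2\pi\\1&0\end{pmatrix}$ with $\gamma,t\in\mathbb C^*$.

**(IV)** If $D=2$: the matrices $\begin{pmatrix}\gamma(z+\xi)+\gamma'(z-\xi)&-\gamma\gamma'\pi\\1&0\end{pmatrix}$ with $\gamma\succ\gamma'$ in $\mathbb C^*$, $0<\operatorname{Re}\xi\le1$ and $\xi\notin\pm\mu+\mathbb Z$.

**Theorem C.** *Every simple Cartan-free module of rank two is isomorphic to exactly one module $M(sF)$ such that*

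* *$(s,s\delta)$ is an admissible Smith type and $F\in\mathcal N(\delta)$;*
* *if $\delta=\pi$ and $2\mu\in\mathbb Z_{\ge0}$, then $F(-\mu-1)F(-\mu)\cdots F(\mu)\ne0$.*

*All these modules are simple.*

This completes the rank-two classification begun in [GNZ1]. We do not claim normal forms for $n\ge3$.

Theorem B adapts Perron's irreducibility criterion. Theorem C adapts the Gauss–Artin reduction of binary quadratic forms. The parameter count imitates the dimension count for Drinfeld's shtukas; for moduli of difference equations that are nondegenerate at infinity, see [AB].

*Remark.* For $n=1$, Theorem A agrees with [N]. This case contradicts two statements in the arXiv version of [PT]: that rank-one modules of types $\alpha$ and $\beta$ are never simple, and that duality always preserves simplicity. We use neither.

## 2. Preliminaries

### Simplicity

For $M=M(E)$, put $V=\mathbb C(z)\otimes_RM$. Call $V$ *irreducible* if it has no proper nonzero $X$-stable $\mathbb C(z)$-subspace. The following lemma includes a form of the finite-dimensional quotient criterion of [GNZ2].

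**Lemma 1.** *$M(E)$ is simple if and only if $V$ is irreducible and, when $2\mu\in\mathbb Z_{\ge0}$,*
$$\operatorname{rk}\big(E(-\mu-1)E(-\mu)\cdots E(\mu)\big)=\operatorname{rk}E(-\mu-1).\tag{1}$$

*Proof.* An $X$-stable subspace of $V$ is $Y$-stable, so it meets $M$ in a submodule. If $V$ is irreducible, every nonzero submodule has full rank, hence finite codimension. So $M$ is simple exactly when $V$ is irreducible and $M$ has no nonzero finite-dimensional quotient.

Such a quotient requires $N=2\mu+1\in\mathbb Z_{>0}$. By the standard presentation of the $N$-dimensional simple module, applied in the linear dual of $M$, it exists exactly when a nonzero functional kills $(z+\mu)M+YM+X^NM$.

In $M/(z+\mu)M=\mathbb C^n$, the image of $X^NM$ is the image of $E(-\mu)\cdots E(\mu)$. The image of $YM$ is that of $(\pi E^{-1})(-\mu-1)$. Since $-\mu-1$ is a simple root of $\pi$, the Smith form shows that this equals $\ker E(-\mu-1)$. These two subspaces span $\mathbb C^n$ exactly when (1) holds. ∎

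Suppose $2\mu\in\mathbb Z_{\ge0}$. If some $s_i=\beta$, then $\operatorname{rk}E(\mu)<\operatorname{rk}E(-\mu-1)$ and (1) fails. So simple modules have admissible type.

For admissible $S$, condition (1) is automatic unless $s_1=1$ and $s_n=\pi$. Indeed, $s_1\ne1$ gives $E(-\mu-1)=0$, and $s_n\ne\pi$ makes $E(-\mu),\dots,E(\mu)$ invertible.

"Very general" will mean outside a countable union of proper closed subsets.

**Lemma 2.** *Consider a family of fixed Smith type over an irreducible variety. If one member has irreducible $V$, so does a very general member. The same holds for simplicity of $M$.*

*Proof.* $V$ is reducible exactly when, for some $0<k<n$ and some $m$, there is a nonzero $\omega\in\wedge^kR^n$ of degree at most $m$ that satisfies the Plücker relations and is $\mathbb C(z)$-proportional to $(\wedge^kE)\omega^\sigma$. These are homogeneous equations in the coefficients of $\omega$. For fixed $k,m$, their solvability is therefore a closed condition. Failure of (1) is also closed, since its right side is constant. ∎

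### Slopes and norms

Put $K=\mathbb C((z^{-1}))$ and $K_q=\mathbb C((z^{-1/q}))$, with valuation rings $O$ and $O_q$. The shift extends to these fields and satisfies $\deg(x^\sigma-x)\le\deg x-1$.

A *norm* on a $K$-vector space is a function
$$\Big|\sum x_iv_i\Big|=\max_i(\deg x_i+w_i),$$
where $(v_i)$ is a basis, called *orthogonal*, and $w\in\mathbb Q^n$. For the standard basis of $K^n$ we write $|\cdot|_w$.

We use the standard slope theory of a bijective $\sigma$-semilinear operator $X$ on a finite-dimensional space $W$ over $K$ or $K_q$; see [K, Ch. 14].

* **(S1)** The multiset of slopes is invariant under isomorphism and extension of scalars, and is additive in exact sequences. Its sum is the degree of the determinant of a matrix of $X$.
* **(S2)** It is computed from any cyclic vector as in the introduction. Dividing $X$ by a scalar $s$ subtracts $\deg s$ from each slope.
* **(S3)** There is an $X$-stable decomposition $W=\bigoplus_\tau W_\tau$, where $W_\tau$ has the single slope $\tau$. Each $W_\tau$ has a norm with $|Xv|=|v|+\tau$.

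An orthogonal sum of norms as in (S3) is called *adapted*. The slopes of $M$ are those of $K\otimes_RM$.

For $\mathbb C$-subspaces $\mathfrak a,\mathfrak b\subset K^r$, put
$$\chi(\mathfrak a,\mathfrak b)=\dim(\mathfrak a\cap\mathfrak b)-\operatorname{codim}(\mathfrak a+\mathfrak b)$$
when both terms are finite. Enlarging either subspace by one dimension raises $\chi$ by one. Hence, for nonsingular $y\in\operatorname{Mat}_r(R)$ and $x\in GL_r(K)$,
$$\chi(yR^r,xO^r)=r+\deg\det x-\deg\det y.\tag{2}$$

## 3. Existence

Eliminating $e_2,\dots,e_n$ shows that, for $M(S,c)$, the vector $e_1$ is cyclic in $V$ with minimal operator
$$L=X^n-\sum_{i=1}^n\Big(c_i(z+n-i)\prod_{j\le i}s_j(z+n-j)\Big)X^{n-i}.\tag{3}$$
So $V$ is irreducible exactly when $L$ is irreducible in $\mathbb C(z)[X;\sigma]$. When testing irreducibility, we may divide $X$ by $s_1$ and assume $s_1=1$.

**Lemma 3.** *Suppose $2\mu\in\mathbb Z_{\ge0}$, $S$ is admissible, $s_1=1$ and $s_n=\pi$. Put $r=\#\{i:s_i=1\}$. For any $c$, replacing $c_r$ by $c_r+t$ gives a module satisfying (1) for all but at most $2\mu+1$ values $t\in\mathbb C$.*

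*Proof.* The kernel of $E(-\mu-1)$ is spanned by $e_{r+1},\dots,e_n$. So (1) holds if the leading principal $r\times r$ minor of $E(-\mu)\cdots E(\mu)$ is nonzero.

Only one column of $E$ involves $t$, so $\wedge^rE=B_0+tB_1$. Moreover,
$$B_1(e_1\wedge\dots\wedge e_r)=(c_1e_1+e_2)\wedge\dots\wedge(c_{r-1}e_1+e_r)\wedge e_1=\pm\, e_1\wedge\dots\wedge e_r .$$
The minor is therefore a polynomial in $t$ with leading term $\pm t^{2\mu+1}$. ∎

**Proof of Theorem B.** By Lemmas 1 and 3, it suffices to show that $V$ is irreducible. Assume $s_1=1$. In (3), the coefficient of $X^{n-1}$ has strictly larger degree than every other coefficient. Hence $\nu_1>0>\nu_2$.

Suppose $W\subset V$ is a proper nonzero stable subspace. Both $W\cap M$ and $M/(W\cap M)$ are free over $R$, and $X$ acts on them by polynomial matrices. By (S1), each has nonnegative slope sum. But one of them has only negative slopes, a contradiction. ∎

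**Necessity in Theorem A.** Condition (a) was proved after Lemma 1, and (b) follows from (S1).

Suppose all $s_i$ equal $s$ and all slopes are equal. Then $s^{-1}X$ preserves $M$ and has all slopes zero. By (S3), it preserves a norm. For large $m$, it therefore acts $\mathbb C$-linearly on the nonzero finite-dimensional space $\{v\in M:|v|\le m\}$. An eigenvector spans a stable line in $V$, so simplicity forces $n=1$. ∎

Now assume (a)–(c). For $n=1$ the modules are $M(\gamma s_1)$ with $\gamma\in\mathbb C^*$. They are simple and pairwise non-isomorphic, so Theorem A holds. From now on let $n\ge2$, and put
$$m_i=N_i-\deg(s_1\cdots s_i).$$
Then $m_0=m_n=0$. Also $m_i\ge0$, because $N_i\ge iN_n/n\ge\deg(s_1\cdots s_i)$.

**Proposition 4.** *For very general $c$ with $\deg c_i\le m_i$, the module $M(S,c)$ is simple and has slopes $\nu$.*

*Proof.* The coefficient of $X^{n-i}$ in (3) has degree at most $N_i$. For general $c$, equality holds whenever $N_i\in\mathbb Z$, so the slopes are $\nu$. Condition (1), when required, holds for general $c$ by Lemma 3. By Lemma 2, it remains to find one $c$ within the degree bounds for which $L$ is irreducible. Assume $s_1=1$; this does not change the $m_i$.

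Choose $\hbar\in\mathbb C$ transcendental over $\mathbb Q(\mu)$. Choose a non-archimedean absolute value on $\mathbb C$, trivial on $\mathbb Q(\mu)$, for which $\hbar$ has absolute value less than 1. Let $k$ be its residue field.

Put $y=\hbar z$ and give $\mathbb C(y)$ the Gauss absolute value. The shift $y\mapsto y+\hbar$ is an isometry and acts trivially on the residue field $k(y)$. So skew polynomials with integral coefficients reduce to the commutative domain $k(y)[T]$. As in Gauss's lemma, the Gauss absolute value on skew polynomials is multiplicative. Thus monic factors of a monic integral $L$ are integral, and $L$ is irreducible whenever its reduction $\bar L$ is.

If $d=\deg\det S>0$, take $c_1=1$, $c_n=\hbar^d$ and all other $c_i=0$. Then
$$\bar L=T^{n-1}(T-1)-y^d .$$
As a polynomial in $y$, this is Eisenstein at $T-1$. So it is irreducible in $k[y,T]$, and hence in $k(y)[T]$.

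If $d=0$, condition (c) gives an index $i$ with $\nu_i>\nu_{i+1}$. Then $m_i=N_i$ is a positive integer. Take $c_i=\hbar z$, $c_n=1$ and all other $c_j=0$. Now $\bar L=T^n-yT^{n-i}-1$ is linear in $y$ with coprime coefficients, hence irreducible. ∎

This proves the existence statement of Theorem A.

## 4. The number of parameters

Put
$$\Delta_S=\sum_{i<j}\deg(s_j/s_i),\qquad \Delta_\nu=\sum_{i<j}(\nu_i-\nu_j),\qquad\Delta=\Delta_S+\Delta_\nu .$$
We must show that the number of parameters is $\Delta+1$.

Write $\mathfrak k=\operatorname{Mat}_n(K)$ and $\mathfrak r=\operatorname{Mat}_n(R)$. For $w\in\mathbb Q^n$, the operators that do not increase $|\cdot|_w$ form the $\sigma$-stable ring
$$\mathfrak p=\{A\in\mathfrak k:\deg A_{ij}\le w_j-w_i\}.$$
Let $P=\mathfrak p^\times$. It consists of the elements of $\mathfrak p$ whose determinant has degree zero. Put
$$k_0=\dim(\mathfrak r\cap\mathfrak p),\qquad k_1=\operatorname{codim}(\mathfrak r+\mathfrak p).$$
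The algebraic group $H=\Gamma\cap P=(\mathfrak r\cap\mathfrak p)^\times$ has dimension $k_0$.

We use two classical facts about $GL_n(K)$. By the Birkhoff decomposition, every norm on $K^n$ has an orthogonal basis that is an $R$-basis of $R^n$. By the Bruhat decomposition, $P\backslash GL_n(K)/P$ is countable.

**Lemma 5.** *Let $M(E_0)$ have type $S$ and slopes $\nu$, and let $|\cdot|_w$ be adapted. Then*
$$\mathcal G=\{y\mathfrak r:y\in\Gamma S\Gamma\},\qquad\mathcal F=\{x\mathfrak p:x\in PE_0P\}$$
*are smooth varieties of dimensions $\Delta_S$ and $\Delta_\nu$.*

*Proof.* They are orbits in Grassmannians, under $GL_n(R/\pi R)$ and a finite-dimensional quotient of $P$ respectively. The first has dimension $\dim\mathfrak r/(\mathfrak r\cap S\mathfrak rS^{-1})=\Delta_S$.

The second has dimension $\dim\mathfrak p/(\mathfrak p\cap\phi\mathfrak p)$, where $\phi(A)=XAX^{-1}=E_0A^\sigma E_0^{-1}$. Since the norm is adapted, $\mathfrak p$ is the direct sum of its intersections with the blocks $\operatorname{Hom}(W_\tau,W_{\tau'})$. On this block, $\phi$ adds $\tau'-\tau$ to operator norms.

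Blocks with $\tau'\ge\tau$ contribute nothing. If $\tau'<\tau$, then $\phi$ maps the block of $\mathfrak p$ into itself. The codimension of the image is minus the degree of the determinant, namely $(\tau-\tau')\dim W_\tau\dim W_{\tau'}$. These numbers sum to $\Delta_\nu$. ∎

### The upper bound

Given a simple module of type $S$ and slopes $\nu$, choose an adapted norm and an orthogonal $R$-basis. The norm becomes $|\cdot|_w$, and the matrix $E_0$ of the module lies in
$$Z=\Gamma S\Gamma\cap PE_0P .$$
This is a locally closed set of polynomial matrices of bounded degree. Only countably many such sets arise.

The nonempty fibres of the map $Z\to\mathcal G\times\mathcal F$, $E\mapsto(E\mathfrak r,E\mathfrak p)$, are the cosets $EH$. Hence $\dim Z\le\Delta+k_0$.

The group $H$ acts on $Z$ by $E\mapsto g^{-1}Eg^\sigma$. By Schur's lemma, every simple point lies in the open set where stabilizers have their minimal possible dimension, 1. Orbits there have dimension $k_0-1$. By Rosenlicht's theorem on generic quotients and Noetherian induction, finitely many subvarieties of dimension at most $\Delta+1$ meet all these orbits. This proves the upper bound.

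### Diagonalization at infinity

Choose $q$ with $qw,q\nu\in\mathbb Z^n$. Write $z^w=\operatorname{diag}(z^{w_i})$ and $\Lambda=z^{-w}O_q^n$. Then $P$ is the stabilizer of $\Lambda$ in $GL_n(K)$.

Call $B\in GL_n(K)$ *regular* if
$$z^wBz^{-w}\in GL_n(O_q)\,z^\nu\,GL_n(O_q)\tag{4}$$
and the ordinary eigenvalues of $B$ have degrees $\nu_1,\dots,\nu_n$ and pairwise distinct leading terms.

Condition (4) depends only on $PBP$, and implies $\deg\operatorname{tr}\wedge^iB\le N_i$. Given (4), the Newton polygon shows that regularity is a Zariski-open condition on the coefficients of $z^{N_i}$ in these traces. When it holds, these coefficients determine the leading terms of the eigenvalues.

**Lemma 6.** *If $B$ is regular, then $\Lambda$ has a basis $\ell_1,\dots,\ell_n$ with $B\ell_j^\sigma=\lambda_j\ell_j$, where the $\lambda_j$ have the same leading terms as the eigenvalues of $B$. The lines $K_q\ell_j$ are the only stable lines. In particular, $v\mapsto Bv^\sigma$ has slopes $\nu$, and $|\cdot|_w$ is adapted.*

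*Proof.* Let $\mathfrak m$ be the maximal ideal of $O_q$. Multiplying a matrix in $GL_n(O_q)z^\nu GL_n(O_q)$ by a matrix congruent to $1$ modulo $\mathfrak m$ does not change the trace coefficients above. Now $g^{-1}g^\sigma\equiv1$ both for $g=z^{-w}$ and for $g\in GL_n(O_q)$. So we may work over $K_q$ with $w=0$, and twisted conjugation by $GL_n(O_q)$ preserves the leading terms of the eigenvalues.

The reduction of $z^{-\nu_1}B$ has a simple nonzero eigenvalue $\gamma$. After a constant conjugation, this reduction is $\operatorname{diag}(\gamma,B_1)$ with $B_1-\gamma$ invertible.

Twisted conjugation by $\begin{pmatrix}1&x\\y&1\end{pmatrix}$, with $x,y\equiv0\pmod{\mathfrak m^j}$, changes the off-diagonal blocks of $z^{-\nu_1}B$ by $x(\gamma-B_1)$ and $(B_1-\gamma)y$ modulo $\mathfrak m^{j+1}$. We can therefore remove these blocks by successive approximation. The remaining block of size $n-1$ is regular for $\nu_2,\dots,\nu_n$, and induction gives the basis.

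Finally, if $\sum x_j\ell_j$ is an eigenvector with multiplier $\lambda$, then $\lambda=\lambda_jx_j^\sigma/x_j$ whenever $x_j\ne0$. Comparing leading terms shows that only one $x_j$ is nonzero. ∎

### The lower bound

Let $E_0$ be the matrix of a very general module in Proposition 4, and take $w_i=m_{i-1}$.

In column $i$ of $z^wE_0z^{-w}$, the subdiagonal entry has degree $\nu_i$. The top entry has degree at most $\nu_i$, with equality for $i=n$. Thus (4) holds. The characteristic polynomial of $E_0$ is $T^n-\sum c_is_1\cdots s_iT^{n-i}$. Its coefficients at the lattice points of the Newton polygon are general, so its edge polynomials are separable. Hence $E_0$ is regular, and Lemmas 5 and 6 apply.

Let $U$ be the span of the matrices having a single nonzero entry $z^{-l}$, in position $(i,j)$, with $0<l<w_i-w_j$. It is a complement to $\mathfrak r+\mathfrak p$ in $\mathfrak k$, so $\dim U=k_1$. For $u\in U$, the matrix $\hat u=1+u$ is unipotent. Define
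$$\widetilde Z=\{(u,E)\in U\times\Gamma S\Gamma:\ \hat u^{-1}E\hat u^\sigma\in PE_0P\}.$$

**Step 1: every component of $\widetilde Z$ has dimension at least $\Delta+k_0$.**

For $t=(u,y\mathfrak r,x\mathfrak p)\in U\times\mathcal G\times\mathcal F$, put
$$\mathfrak a_t=y\mathfrak r,\qquad\mathfrak b_t=\hat u\,x\mathfrak p\,(\hat u^\sigma)^{-1}.$$
Since $\deg\det x=\deg\det y=N_n$, formula (2) gives $\chi(\mathfrak a_t,\mathfrak b_t)=k_0-k_1$.

Choose $m$ so large that $\pi\mathfrak r+z^m\mathfrak p=\mathfrak k$ and $z^{-m}\mathfrak p\subset\mathfrak b_t\subset z^m\mathfrak p$ for all $t$. Then $\mathfrak a_t\cap\mathfrak b_t$ is the fibrewise kernel of the map of vector bundles
$$\mathfrak a_t\cap z^m\mathfrak p\longrightarrow z^m\mathfrak p/\mathfrak b_t ,$$
whose ranks differ by $k_0-k_1$. By Krull's theorem, every component of $\{(t,E):E\in\mathfrak a_t\cap\mathfrak b_t\}$ has dimension at least $(k_1+\Delta)+(k_0-k_1)$.

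Consider the open subset $\det E\ne0$. Membership in $\mathfrak a_t$ gives $\deg\det E\ge N_n$, and membership in $\mathfrak b_t$ gives the reverse inequality. Equality forces $E\in y\Gamma$ and $\hat u^{-1}E\hat u^\sigma\in xP$. So this open subset projects bijectively onto $\widetilde Z$, proving Step 1.

Take a component of $\widetilde Z$ through $(0,E_0)$. Let $Z_0$ be its subset on which $\hat u^{-1}E\hat u^\sigma$ is regular and
$$U\hat u^{-1}+\mathfrak r+\hat u\mathfrak p\hat u^{-1}=\mathfrak k.\tag{5}$$
For large $m$, (5) is a maximal-rank condition in the finite-dimensional space $\mathfrak k/(\mathfrak r+z^{-m}\mathfrak p)$. So $Z_0$ is open and contains $(0,E_0)$. All its members have slopes $\nu$ by Lemma 6. A very general member is simple by Lemma 2.

**Step 2: each isomorphism class in $Z_0$ lies in countably many subvarieties of dimension at most $k_0-1$.**

Fix a matrix $E_1$ in the class. Suppose $(u,E)\in Z_0$ and $E=g^{-1}E_1g^\sigma$ with $g\in\Gamma$. By Lemma 6, the lattice $g\hat u\Lambda$ is a direct sum of lattices in the $n$ stable lines of $v\mapsto E_1v^\sigma$. There are only countably many such lattices. Hence only countably many cosets $g\hat uP$ occur.

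Fix one coset and a bound on $\deg g$. Consider the variety of pairs $(u,g)$ that give this coset and satisfy (5). Writing a tangent vector as $(\dot u,gA)$, we see that its tangent space embeds in the kernel of
$$U\oplus\mathfrak r\longrightarrow\mathfrak k/\hat u\mathfrak p,\qquad(\dot u,A)\mapsto\dot u+A\hat u .$$
This map is onto by (5). Its index is $k_1+\chi(\mathfrak r,\hat u\mathfrak p\hat u^{-1})=k_0$. So the variety has dimension at most $k_0$. Scaling $g$ does not change $(u,E)$, which proves Step 2.

**Step 3: conclusion.**

Suppose countably many families $(E_t)_{t\in T_i}$ of dimension at most $d$ represent all simple modules of type $S$ and slopes $\nu$. For each $i$ and $m$, consider the constructible set of $(t,(u,E))\in T_i\times Z_0$ such that $E=g^{-1}E_tg^\sigma$ for some $g\in\Gamma$ of degree at most $m$.

The projections of these sets cover the very general points of $Z_0$. As $\mathbb C$ is uncountable, one of them dominates $Z_0$. Its fibres over $T_i$ have dimension at most $k_0-1$ by Step 2. Therefore
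$$\Delta+k_0\le\dim Z_0\le d+k_0-1 .$$
Thus $d\ge\Delta+1$, and Theorem A is proved. ∎

## 5. Rank two

Write $E=sF$, where $F$ has Smith form $(1,\delta)$. In this section we replace $X$ by $s^{-1}X$, so that $Xv=Fv^\sigma$.

By Lemma 1 and the comments following it, admissibility and the product condition in Theorem C together express the absence of finite-dimensional quotients. It remains to show that $\mathcal N(\delta)$ is a set of representatives for the twisted conjugacy classes of those $F$ with $V$ irreducible.

### The matrix of a primitive vector

Put $Q(v)=\det(v,Xv)$. A change of $R$-basis multiplies $Q$ by a nonzero constant. In coordinates,
$$Q(xe_1+ye_2)=c\,xx^\sigma+d\,xy^\sigma-a\,yx^\sigma-b\,yy^\sigma.\tag{6}$$
The space $V$ is irreducible exactly when $Q(v)\ne0$ for all $v\ne0$.

Let $v\in R^2$ be primitive, meaning that its coordinates are coprime, and suppose $Q(v)\ne0$. Complete $e_1=v$ to a basis, and scale $e_2$ so that $c$ is monic. Replacing $e_2$ by $e_2+re_1$ fixes $c$ and changes $d$ to $d+cr^\sigma$. So there is a unique completion with $c$ monic and $\deg d<\deg c$.

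Call the resulting matrix $F_v$, and write $\det F_v=\kappa\delta$. It depends only on $\mathbb Cv$, and $\deg c=\deg Q(v)$. Direct computation gives
$$X^2v-\Big(a^\sigma+d\,\frac{c^\sigma}{c}\Big)Xv+\kappa\delta\,\frac{c^\sigma}{c}\,v=0.\tag{7}$$

Each member of $\mathcal N(\delta)$ is its own $F_{e_1}$. We must therefore prove that its members are irreducible, and that each irreducible $V$ has exactly one line $\mathbb Cv$ with $F_v\in\mathcal N(\delta)$. By (7), type (I) has distinct slopes $(\deg a,\,D-\deg a)$, and the other types have equal slopes.

### A canonical vector

Call $V$ *split* if $K^2$ has a basis $\ell_+,\ell_-$ with $X\ell_\pm=\lambda_\pm\ell_\pm$, where $\lambda_+$ and $\lambda_-$ have different leading terms. As in Lemma 6, the two lines are unique. Let $\lambda_+$ have the larger degree or, if the degrees agree, the $\succ$-larger leading coefficient. Put $m=\deg\lambda_+$, and scale so that $\det(\ell_+,\ell_-)\in\mathbb C^*$.

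For $v=x_+\ell_++x_-\ell_-$, the leading terms in $x_+\lambda_-x_-^\sigma-x_-\lambda_+x_+^\sigma$ cannot cancel. Hence
$$\deg Q(v)=m+\deg x_++\deg x_-.\tag{8}$$

If $Q(v)\ne0$, let $\lambda_v=\lambda_+x_+^\sigma/x_+$. This is the multiplier of $X$ on the component $x_+\ell_+$, so it does not depend on the scaling of $\ell_\pm$. We have
$$\theta(\lambda_v)=\theta(\lambda_+)+\deg x_+.\tag{9}$$
For primitive $v$, this component also satisfies (7), which gives
$$\lambda_v^\sigma=a^\sigma+\Big(d-\frac{\kappa\delta}{\lambda_v}\Big)\frac{c^\sigma}{c}.\tag{10}$$

**Lemma 7.** *Let $V$ be split and $\zeta\in\mathbb C$. Scale $\ell_\pm$ so that $0\le\operatorname{Re}(\zeta-\theta(\lambda_+))<1$. Up to a constant, there is exactly one primitive $v\in R^2$ with $\deg x_+\le0$ and $\deg x_-<0$. When $Q(v)\ne0$, these inequalities are equivalent to*
$$0\le\operatorname{Re}(\zeta-\theta(\lambda_v))<m-\deg Q(v).$$

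*Proof.* The scaling is possible by (9). By (2),
$$\chi(R^2,\ O\ell_+\oplus z^{-1}O\ell_-)=1 .$$
So a nonzero polynomial vector satisfies the inequalities. Dividing by the greatest common divisor of its coordinates makes it primitive.

The determinant of two such vectors is a polynomial of negative degree, hence zero. Two proportional primitive vectors differ by a constant, which proves uniqueness. The last assertion follows from (8) and (9). ∎

We call $v$ the *$\zeta$-canonical vector*.

### Distinct slopes

The slopes are integers $m>D-m$, and $V$ is split by (S3). Let $v$ be primitive with $0\le\deg Q(v)<m$. In $F_v$ we have $\deg d\le m-2$, so (7) gives $\deg a=m$. Since $\deg(\delta/\lambda_v)\le m-1$, equation (10) yields
$$\lambda_v=a-\kappa\delta/a+(\text{terms of degree at most }m-2).$$
Thus $\theta(\lambda_v)=\theta(a-\kappa\delta/a)$.

It follows that, for primitive $v$ with $Q(v)\neq0$, the matrix $F_v$ satisfies the first two conditions of (I) exactly when $v$ is $\theta(\delta)$-canonical. If $V$ is irreducible, the third condition also holds, because a constant eigenvector would span a stable line. This proves existence and uniqueness of the normal form.

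Conversely, suppose $F$ satisfies the first two conditions of (I) and $V$ is reducible. We show that $\deg a=D$ and that $F$ has a constant eigenvector.

Choose an $R$-basis $v,v'$ in which $X$ is triangular, with $Rv$ stable. The diagonal entries have distinct degrees, and their product is a constant multiple of $\delta$. As $D\le2$, they are $\gamma\delta$ and $\gamma'$ in some order, with $\gamma,\gamma'\in\mathbb C^*$. In particular $\deg a=D$. Recall that $e_1$ is $\theta(\delta)$-canonical.

If $Xv=\gamma\delta v$, we may take $\ell_+=v$. Then $v$ is canonical, so $e_1\in\mathbb Cv$. This contradicts $c\ne0$.

So $Xv=\gamma'v$. Take $\ell_-=v$ and $\ell_+=v'-xv$ for a suitable $x\in K$; then $\lambda_+=\gamma\delta$. Subtracting a polynomial multiple of $v$ from $v'$, we may assume $\deg x<0$. Now $v'$ is canonical, so $e_1\in\mathbb Cv'$.

After scaling $v$, write $e_2=v+re_1$ with $r\in R$. Then $d=\gamma'+cr^\sigma$, and $\deg d<\deg c$ forces $r\in\mathbb C$. Hence $v=e_2-re_1$ is a constant eigenvector of $F$. This finishes type (I).

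### Equal slopes

Let $V$ be irreducible with both slopes $D/2$. By Theorem A, $D\ne0$. Choose a primitive $v$ minimizing $\deg Q(v)$, and consider $F_v$. Since $Q(e_2)=-b$, we have $\deg b\ge\deg c>\deg d$. By (7), $\deg a\le\max(\deg d,D/2)$.

Suppose $\deg c\ge1$. Then $\deg(ad)<\deg(bc)$, so $\deg(bc)=D$. This forces $\deg b=\deg c=1$, and $F_v=F_1z+F_0$ with constant matrices $F_i$. An eigenvector $v'\in\mathbb C^2$ of $F_1$ has constant $Q(v')$, contradicting minimality.

Therefore $\deg Q(v)=0$. For every vector $v$ with this property,
$$F_v=\begin{pmatrix}a&-\kappa\delta\\1&0\end{pmatrix},\qquad\deg a\le D/2.\tag{11}$$
It remains to examine the matrices (11).

**Case $D=1$.** These are the matrices (II). Formula (6) gives
$$\deg Q(xe_1+ye_2)=\max(2\deg x,\ 2\deg y+1).\tag{12}$$
So $V$ is irreducible, and the vectors with $\deg Q=0$ are exactly the nonzero constant multiples of $e_1$. The normal form is unique.

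For $D=2$ we have $\delta=\pi=z^2+z-\mu(\mu+1)$. Write $a=(\gamma+\gamma')z+t$ and $\kappa=\gamma\gamma'$.

**Case $D=2$, $\gamma=\gamma'$.** Replacing $e_2$ by $e_2+\gamma ze_1$ gives the matrix
$$\begin{pmatrix}\gamma z+t&\gamma t(z+1)+\gamma^2\mu(\mu+1)\\1&\gamma(z+1)\end{pmatrix}.$$
If $t=0$, this is $\gamma zI$ plus a constant matrix, so $V$ is reducible.

If $t\ne0$, then (12) holds in the new basis, because
$$\deg\big(z(xy^\sigma-yx^\sigma)\big)\le\deg x+\deg y .$$
Again $V$ is irreducible, and $e_1$ is the only vector with $\deg Q=0$, up to a constant. This gives (III), and shows that such a module has no other matrix of the form (11).

**Case $D=2$, $\gamma\succ\gamma'$.** Apply Lemma 6 with $q=1$, $w=(0,1)$ and $\nu=(1,1)$. It shows that $V$ is split, with leading terms $\gamma z$ and $\gamma'z$. In particular $\gamma,\gamma'$ are invariants of the module.

Write $t=(\gamma-\gamma')\xi$. Comparing constant terms in (10) gives $\xi=\theta(\lambda_v)$. If $V$ is irreducible, Lemma 7 with $m=1$ and $\zeta=1$ gives exactly one line $\mathbb Cv$ with $\deg Q(v)=0$ and $0<\operatorname{Re}\xi\le1$. It remains to show that $V$ is reducible exactly when $\xi\in\pm\mu+\mathbb Z$.

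If $V$ is reducible, a triangular form has diagonal entries of degree one, which are constant multiples of $\alpha$ and $\beta$. One of them can serve as $\lambda_+$. By (9), $\xi\in\pm\mu+\mathbb Z$.

Conversely, suppose $\xi\in\zeta+\mathbb Z$ with $\zeta\in\{\mu+1,-\mu\}$, and suppose $V$ is irreducible. Passing to the $\zeta$-canonical vector, we may assume $\xi=\zeta$. Then $\pi=(z+\xi)(z+1-\xi)$, and the operator in (7) factors as
$$X^2-a^\sigma X+\gamma\gamma'\pi=\big(X-\gamma'(z+1-\xi)\big)\big(X-\gamma(z+\xi)\big).$$
This contradicts irreducibility. We obtain exactly the matrices (IV), and Theorem C is proved. ∎

## References

* [AB] D. Arinkin, A. Borodin, *Moduli spaces of d-connections and difference Painlevé equations*, arXiv:math/0411584.
* [B] R. E. Block, *The irreducible representations of the Lie algebra sl(2) and of the Weyl algebra*, Adv. Math. 39 (1981), 69–110.
* [FLM] V. Futorny, S. A. Lopes, E. M. Mendonça, *Representations of Smith algebras which are free over the Cartan subalgebra*, arXiv:2308.07881.
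* [GKM] D. Grantcharov, L. Křižka, V. Mazorchuk, *Simple sl₂-modules that are torsion free U(h)-modules of rank 1*, arXiv:2603.04303.
* [GNZ1] D. Grantcharov, K. Nguyen, K. Zhao, *A family of simple U(h)-free modules of rank 2 over sl(2)*, arXiv:2601.21197.
* [GNZ2] D. Grantcharov, K. Nguyen, K. Zhao, *On U(h)-free modules of finite rank over sl(2)*, arXiv:2606.28096.
* [K] K. S. Kedlaya, *p-adic Differential Equations*, Cambridge University Press, 2010.
* [LN] S. A. Lopes, J. Nilsson, *Lifting free modules to generalized Weyl algebras*, arXiv:2512.01520.
* [MX] V. Mazorchuk, S. Xu, *Simple gradable C[h]-torsion free sl₂-modules*, arXiv:2606.19028.
* [N] J. Nilsson, *Simple sl(n+1)-module structures on U(h)*, J. Algebra 424 (2015), 294–329.
* [PT] F. J. Plaza Martín, C. Tejero Prieto, *Construction of simple non-weight sl(2)-modules of arbitrary rank*, J. Algebra 472 (2017), 172–194; arXiv:1602.00996.
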